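\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bb}{\mathsf b}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Error expansion for the fractional eigenvalue problem]{Asymptotic expansion of the finite element error for the fractional eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Linear finite elements on uniform meshes approximate the Dirichlet eigenvalues of the fractional Laplacian only to first order. We prove that, on every Lipschitz polytope and for every $s\in(0,1)$, the error has an asymptotic expansion whose coefficients are explicit universal constants times boundary integrals of the eigenfunctions. On convex polytopes the remainder is $O(h^2\log^2h)$, so extrapolation doubles the order, up to logarithms, without any grading. On suitable meshes of star-shaped domains, the first-order error of every eigenvalue is removed by dividing by one explicit number. Similar expansions hold for eigenfunctions and for the source problem.
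\end{abstract}

\maketitle

\section{Introduction and Main Results}

The fractional Laplacian $(-\Delta)^s$, $0<s<1$, is the operator with symbol $|\xi|^{2s}$. It governs isotropic L\'evy flights and is the kinetic term of fractional quantum mechanics. Decay rates in the first setting, and energy levels in the second, are the numbers $\lambda$ for which
\begin{equation}\label{eq:eig}
(-\Delta)^su=\lambda u\ \text{ in }\W,\qquad u=0\ \text{ in }\R^n\setminus\W
\end{equation}
has a nontrivial solution.

Borthagaray, Del Pezzo and Mart\'inez \cite{BDM}, building on \cite{AB}, proved that linear finite elements approximate these eigenvalues with error $O(h^{1-\eps})$. In their experiments they extrapolated by fitting the model $\lambda_h=\lambda+Ch^\alpha$. They found $\alpha\approx1$ even on an $L$-shaped domain, and conjectured that the re-entrant corner causes no loss of Sobolev regularity. This was confirmed in \cite{BN1}.

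The low order comes from the behavior $u\sim\dist(\cdot,\partial\W)^s$ along the whole boundary, and the usual remedy is to change the mesh. With $M$ unknowns, graded shape-regular meshes give a squared energy error of order $M^{-1/(n-1)}$, up to logarithms \cite{AB,BN2}. Anisotropic $hp$ methods converge exponentially for the source problem on polygons \cite{FMMS}. These results are error bounds, and they do not justify extrapolation. For the classical Laplacian that is done by error expansions \cite{BLR}. We know of no such expansion for finite element approximations of \eqref{eq:eig}.

Here we establish one and compute its coefficients. To leading order, the discrete eigenvalues behave as if each boundary facet had been moved inwards by $\kappa_0$ layers of elements, where $\kappa_0$ depends only on $s$.

\subsection*{Main Results}
Let $\W\subset\R^n$, $n\ge2$, be a bounded Lipschitz polytope. Let $\V$ consist of the functions in $H^s(\R^n)$ that vanish outside $\W$. We write $(\cdot,\cdot)$ for the $L^2$ product, and
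\[
\la u,v\ra=(2\pi)^{-n}\int|\xi|^{2s}\,\hat u\,\overline{\hat v}\,d\xi,\qquad \|u\|_\V^2=\la u,u\ra .
\]

Fix a conforming simplicial triangulation $\mathcal T_1$ of $\W$. For $h=1/N$, let $\mathcal T_h$ be its uniform (Freudenthal) subdivision, in which each edge is cut into $N$ equal parts \cite{EG}. In the plane, each triangle is cut into $N^2$ congruent ones. Let $\V_h\subset\V$ be the space of continuous piecewise linear functions on $\mathcal T_h$. The eigenvalues of $\la\cdot,\cdot\ra$ relative to $(\cdot,\cdot)$ on $\V$ and on $\V_h$, in increasing order and with multiplicity, are denoted by $\lambda^{(k)}$ and $\lambda_h^{(k)}$.

The letter $F$ runs over the boundary facets of $\mathcal T_1$. If the simplex $K_F\in\mathcal T_1$ with base $F$ has height $H_F$, then $h_F=H_Fh$ is the thickness of a layer of elements over $F$. Let $\Sigma$ be the union of the relative boundaries of these facets, and put
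\[
\delta=\dist(\cdot,\partial\W),\qquad d=\dist(\cdot,\Sigma),\qquad b_u=\frac u{\delta^s}\Big|_{\partial\W\setminus\Sigma}.
\]

The constants in the expansion come from the symbols of the one-dimensional stiffness and mass matrices. With $W(\theta)=(2\sin(\theta/2)/\theta)^4$, these are
\[
\mathsf A(\theta)=\sum_{l\in\Z}|\theta+2\pi l|^{2s}\,W(\theta+2\pi l),\qquad
\mathsf M(\theta)=\sum_{l\in\Z}W(\theta+2\pi l)=\frac{2+\cos\theta}3 .
\]
We define
\begin{equation}\label{eq:kappa}
\begin{aligned}
\kappa_0&=\frac12+\frac1\pi\int_0^\infty\log\frac{\mathsf A(\theta)}{\theta^{2s}}\,\frac{d\theta}{\theta^2},\\
\kappa_j&=\frac1{\pi j}\int_0^\infty\Big(\theta^{-2sj}-\frac{\mathsf M(\theta)^j}{\mathsf A(\theta)^j}\Big)\frac{d\theta}{\theta^2},\qquad 1\le j<\frac1{2s}.
\end{aligned}
\end{equation}
We shall see that $\kappa_0>0$. The main term of the error is the bilinear form
\[
\cB_h^\lambda(u,z)=\Gamma(1+s)^2\sum_{0\le j<1/(2s)}\kappa_j\,\lambda^j\sum_F h_F^{1+2sj}\int_F b_u\,b_z\,dS .
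\]
Only the term $j=0$ is present if $s\ge1/2$ or $\lambda=0$. The remainder is
\[
R(h)=h^2\int_\W\frac{\tau^2}{(d+h)^{2+2s}}\,\log\Big(2+\frac dh\Big)dx,
\]
where $\tau\in\V$ solves $(-\Delta)^s\tau=1$ in $\W$. It is always of higher order than $h$.

\begin{proposition}\label{prop:R}
There is $\beta>0$ such that $R(h)=O(h^{1+\beta})$. If $\W$ is convex, then $R(h)=O(h^2\log^2h)$.
\end{proposition}

\begin{theorem}\label{teo:main}
Let $\lambda=\lambda^{(k)}=\dots=\lambda^{(k+p-1)}$ have multiplicity $p$, and let $u_1,\dots,u_p$ be an $L^2$-orthonormal basis of its eigenspace. If $\mu_1(h)\le\dots\le\mu_p(h)$ are the eigenvalues of the matrix $\big(\cB^\lambda_h(u_i,u_l)\big)$, then
\[
\lambda_h^{(k+i-1)}=\lambda+\mu_i(h)+O(R(h)),\qquad 1\le i\le p .
\]
In particular, for every $k$ there are numbers $c_j^{(k)}$, independent of $h$, such that
\begin{equation}\label{eq:exp}
\lambda_h^{(k)}=\lambda^{(k)}+\sum_{0\le j<1/(2s)}c_j^{(k)}h^{1+2sj}+O(R(h)).
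\end{equation}
\end{theorem}

Thus Richardson extrapolation, with weights that depend only on $s$, has error $O(R(h))$. For $s\ge1/2$ it is simply $2\lambda^{(k)}_{h/2}-\lambda^{(k)}_h$. On a convex polytope the error is $O(M^{-2/n}\log^2M)$. Up to logarithms, this equals the rate of graded shape-regular meshes when $n=2$, and it is better when $n\ge3$.

The same form describes the error in averages of solutions.

\begin{theorem}\label{teo:fun}
Let $f,g\in C^\infty(\overline\W)$.
\begin{enumerate}
\item Let $u,z\in\V$ solve $(-\Delta)^su=f$ and $(-\Delta)^sz=g$ in $\W$, and let $u_h\in\V_h$ be the Galerkin approximation of $u$. Then
\[
\|u-u_h\|_\V^2=\cB^0_h(u,u)+O(R(h)),\qquad (u-u_h,g)=\cB_h^0(u,z)+O(R(h)).
\]
\item Let $\lambda$ be a simple eigenvalue, and let $u,u_h$ be the corresponding $L^2$-normalized eigenfunctions, with $(u,u_h)\ge0$. If $(g,u)=0$, and $z\in\V$ solves $(-\Delta)^sz-\lambda z=g$ in $\W$ with $(z,u)=0$, then
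\[
(u-u_h,g)=\cB^\lambda_h(u,z)+O(R(h)).
\]
\end{enumerate}
\end{theorem}

For some meshes the first-order term can be found without knowing the eigenfunctions. Every convex polytope admits such a mesh, and so does the $L$-shaped domain.

\begin{theorem}\label{teo:star}
Suppose that $\mathcal T_1$ is obtained by joining a point of $\W$ to a triangulation of $\partial\W$. Then, for every $k$,
\[
\frac{\lambda_h^{(k)}}{1+2s\kappa_0h}=\lambda^{(k)}+O\big(R(h)+h^{1+2s}\big).
\]
\end{theorem}

The implied constants depend on $s$, $\mathcal T_1$, $k$ and the data. We do not treat unstructured meshes or curved boundaries, and we do not claim that the remainder is optimal.

Several ingredients have earlier sources. Wiener--Hopf factorization underlies the boundary regularity theory in \cite{Grubb}, and half-line profiles were used for eigenvalue asymptotics in \cite{Kw}. The formula for $\kappa_0$ is an analogue of the one for the Milne extrapolation length of a random walk; see \cite{MMS}. The proof of Proposition \ref{prop:R} uses a local Rellich estimate of the kind obtained for general Lipschitz domains in \cite{CFR}. Theorem \ref{teo:star} uses the Pohozaev identity of \cite{RS2}, which we verify on the polytopes concerned.

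\subsection*{Plan of the paper}
Section \ref{sec:pre} gathers the tools and proves Proposition \ref{prop:R}. In Section \ref{sec:half} we compute the Galerkin error on a half-line. Section \ref{sec:loc} transfers this computation to small balls in $\W$. The three theorems are proved in Section \ref{sec:exp}, and Section \ref{sec:ex} gives examples.

\section{Preliminaries and Definitions}\label{sec:pre}

Throughout, $h$ is small. The symbols $\lesssim$ and $\approx$ hide constants that are independent of $h$ and of the balls under consideration. We write $\la\xi\ra=(1+|\xi|^2)^{1/2}$.

\subsection{Sobolev spaces and symbols}
The form $\la u,v\ra$ is a constant multiple of
\[
\iint\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\,dx\,dy .
\]
Restricting to $y\notin\W$ gives Hardy's inequality
\begin{equation}\label{eq:hardy}
\|v/\delta^s\|_{L^2(\W)}\lesssim\|v\|_\V,\qquad v\in\V.
\end{equation}
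The same representation gives
\begin{equation}\label{eq:dual}
|\la w,z\ra|+|(w,z)|\lesssim\|w\|_{W^{s,1}}\|z\|_{C^s}.
\end{equation}
With $W^{s,\infty}=C^s$, we also have the interpolation inequality
\begin{equation}\label{eq:interp}
\|w\|_{W^{s,p}}\lesssim\eta^{-s}\big(\|w\|_{L^p}+\eta\|\nabla w\|_{L^p}\big),\qquad 0<\eta\lesssim1,\quad 1\le p\le\infty .
\end{equation}

Let $S^\mu$ be the class of smooth functions on $\R$ whose $j$-th derivative is $O(\la\xi\ra^{\mu-j})$ for every $j$. For functions that depend on $h$, membership in $S^\mu$ or $hS^\mu$ is meant uniformly in $h$. If $\hat g\in S^\mu$ with $\mu>-1$, then
\begin{equation}\label{eq:kernel}
|g^{(j)}(t)|\lesssim|t|^{-1-\mu-j}(1+|t|)^{-A},\qquad t\ne0,
\end{equation}
for all $j$ and $A$. For $-1<\mu<0$, the class $S^\mu$ consists exactly of the Fourier transforms of integrable functions satisfying \eqref{eq:kernel}; see \cite[Chapter VI]{Stein}. In that range, replacing $g$ by $g1_{t>0}$ therefore preserves $S^\mu$.

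\subsection{Regularity results}
We use two known estimates. First, if $U$ is bounded, vanishes in $B_1\cap\{x_n\le0\}$, and solves $(-\Delta)^sU=G$ in $B_1^+=B_1\cap\{x_n>0\}$, then
\begin{equation}\label{eq:RS}
\|U\|_{C^s(B_{1/2})}\lesssim\|U\|_{L^\infty(\R^n)}+\|G\|_{L^\infty(B_1^+)},
\end{equation}
and $U/x_n^s$ is continuous up to $\{x_n=0\}$ in $B_{1/2}$ \cite[Proposition 1.1 and Theorem 1.2]{RS1}. Estimate \eqref{eq:RS} also holds when the equation is satisfied in the whole ball.

The second is the boundary Harnack principle, in the form given in \cite[Lemma 7]{BKK}. Let $\tau_D$ be the analogue of $\tau$ for a bounded open set $D$. If $D\subset B(x_0,2r)$, and $H\ge0$ vanishes on $B(x_0,2r)\setminus D$ and is given in $D$ by its Poisson integral, then
\[
H\approx\tau_D\int_{|y-x_0|>r}H(y)\,|y-x_0|^{-n-2s}\,dy\qquad\text{in }D\cap B(x_0,r),
\]
with constants depending only on $n$ and $s$. For a bounded Lipschitz set $U$, apply this to $D=U\cap B(x_0,2r)$ and $H=\tau_U-\tau_D$. We obtain
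\begin{equation}\label{eq:bhp}
\tau_U\approx\Big(1+\int_{|y-x_0|>r}\frac{\tau_U(y)\,dy}{|y-x_0|^{n+2s}}\Big)\tau_D\qquad\text{in }B(x_0,r).
\end{equation}

Let $m(x_0,r)^2$ be the mean of $\tau^2$ over $B(x_0,r)$. If $U=\W$, $x_0\in\overline\W$ and $r\lesssim1$, comparison with balls shows that $\tau_D\lesssim r^{2s}$ everywhere, and that $\tau_D\gtrsim r^{2s}$ on a ball of radius $\approx r$ inside $B(x_0,r)$. Hence
\begin{equation}\label{eq:m}
r^{2s}+\sup_{B(x_0,r)}\tau+r^{2s}\int_{|y-x_0|>r}\frac{\tau(y)\,dy}{|y-x_0|^{n+2s}}\approx m(x_0,r).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:R}]
If $\W$ is convex, comparison with slabs gives $\tau\lesssim\delta^s\le d^s$. As $\Sigma$ has codimension two, $R(h)\lesssim h^2\log^2h$.

In general, take $x_0\in\partial\W$ and a small $r$, and let $m=m(x_0,2r)$. Choose a Lipschitz set $U$ of diameter $\lesssim r$, star-shaped with respect to a ball of radius $\approx r$, such that $\W\cap B(x_0,4r)\subset U\subset\W$. Applying \eqref{eq:bhp} to both $U$ and $\W$ gives
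\begin{equation}\label{eq:comp}
\tau\approx mr^{-2s}\tau_U\qquad\text{in }B(x_0,2r).
\end{equation}
Let $U_\eps$ be the contraction of $U$ by the factor $1-\eps$ about the center of that ball. By orthogonality and scaling,
\[
\|\tau_U-\tau_{U_\eps}\|_\V^2=\int\tau_U-\int\tau_{U_\eps}\lesssim\eps r^{n+2s}.
\]
Since $\tau_{U_\eps}=0$ where $\delta<c\eps r$, \eqref{eq:hardy} bounds $\int_{\delta<c\eps r}\tau_U^2\delta^{-2s}$ by the same quantity. Divide by $\eps r$ and let $\eps\to0$. Fatou's lemma and \eqref{eq:comp} yield
\begin{equation}\label{eq:rellich}
\int_{\partial\W\cap B(x_0,2r)}b_\tau^2\,dS\lesssim m^2r^{n-1-2s}.
\end{equation}

On the other hand, $\partial\W\cap B(x_0,r)$ contains a flat disc of radius $\approx r$ on which $d\ge c_0r$, for a fixed $c_0\in(0,1)$. Each point of this disc has a tangent ball of radius $\approx r$ inside $U$. By \eqref{eq:comp}, $b_\tau\gtrsim mr^{-s}$ on the disc.

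Let $I(r)=\int_{\partial\W\cap\{d<r\}}b_\tau^2\,dS$, which is finite by \eqref{eq:rellich}. Summing over a maximal $r$-separated set of points $x_0\in\Sigma$, we find
\[
I(r)+r^{-1-2s}\int_{d<r}\tau^2\lesssim r^{n-1-2s}\sum_{x_0}m(x_0,2r)^2\lesssim I(r)-I(c_0r).
\]
Thus $I(c_0r)\le c_1I(r)$ for some $c_1<1$. Iterating, we obtain $\beta\in(0,1)$ such that
\begin{equation}\label{eq:beta}
\int_{d<r}\tau^2\lesssim r^{1+2s+\beta}.
\end{equation}
A dyadic decomposition in $d$ now gives $R(h)\lesssim h^{1+\beta}$.
\end{proof}

\subsection{Finite element approximations}
We denote nodal interpolation by $I_h$. Near a facet $F$ we use orthonormal coordinates $(x',t)$, with $t=0$ on $F$ and $t>0$ inside $K_F$.

In $K_F$, the mesh is the restriction of a triangulation of $\R^n$ whose vertices form a lattice and which is invariant under that lattice. Each element has its vertices on two consecutive hyperplanes $t=jh_F$. Let $\varphi_j(t)$ be the hat functions of the grid $h_F\Z$. The nodal basis functions $\phi_i$ with nodes on $t=jh_F$ are translates of each other, and their sum is $\varphi_j(t)$. Consequently
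\begin{equation}\label{eq:marg}
\int\phi_i(x',t)\,dx'\quad\text{is a multiple of }\varphi_j(t).
\end{equation}

\section{The error on a half-line}\label{sec:half}

Fix $\lambda\ge0$, and $\xi_0\ge1$ with $\xi_0^{2s}\ge2\lambda$. Since the boundary layer is a high-frequency effect, we may modify the symbol $|\xi|^{2s}-\lambda$ to make it positive. Choose a smooth, even, positive function $\sigma$ on $\R$ with
\[
\sigma(0)=1,\qquad \sigma(\xi)=|\xi|^{2s}-\lambda\quad\text{for }|\xi|\ge\xi_0 .
\]
By \eqref{eq:kernel}, the bilinear form of $\sigma(D)$ is
\begin{equation}\label{eq:asigma}
a(w,z)=\sigma(0)\int wz+\iint(w(t)-w(r))(z(t)-z(r))J(t-r)\,dt\,dr,
\end{equation}
where $|J^{(j)}(t)|\lesssim|t|^{-1-2s-j}$ and $J$ decays rapidly.

For an even real function $\ell$, set
\[
\cC\ell(z)=\frac z\pi\int_0^\infty\frac{\ell(\xi)}{\xi^2+z^2}\,d\xi,\qquad\operatorname{Re}z>0 .
\]
If $\ell=\hat g$ with $g$ integrable, this is the Laplace transform of $g1_{t>0}$. Hence the map $\ell\mapsto\cC\ell(i\xi)$ preserves $S^\mu$ for $-1<\mu<0$.

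Let $\sigma_+=\exp(\cC\log\sigma)$. Then $|\sigma_+(i\xi)|^2=\sigma(\xi)$ and
\[
\sigma_+(z)=(1+z)^s\exp\big(\cC\log(\sigma/\la\xi\ra^{2s})\big).
\]
In particular, $1/\sigma_+(i\xi)-(1+i\xi)^{-s}\in S^{-s-\eps}$ for small $\eps>0$. Let $\Phi$ be the continuous function, vanishing for $t\le0$, whose derivative has Laplace transform $1/\sigma_+$. Then $\Phi(\infty)=1$, and \eqref{eq:kernel} gives
\begin{equation}\label{eq:Phi}
|\Phi^{(j)}(t)|\lesssim\frac{t^{s-j}}{(1+t)^2}\quad(j\ge1),\qquad \lim_{t\downarrow0}\frac{\Phi(t)}{t^s}=\frac1{\Gamma(1+s)} .
\end{equation}

We repeat this construction on the grid $h\Z$, with hat functions $\varphi_j$. The numbers $h^{-1}a(\varphi_0,\varphi_j)$ are the Fourier coefficients of
\[
\sigma_h(\xi)=\sum_{l\in\Z}\sigma(\xi+2\pi l/h)\,W(h\xi+2\pi l).
\]
This function is smooth, positive and periodic, and $\sigma_h(0)=1$. The factor $\sigma_{h,+}=\exp(\cC\log\sigma_h)$ and its reciprocal are power series in $e^{-hz}$ with rapidly decreasing coefficients. Write $1/\sigma_{h,+}=\sum_{j\ge0}y_je^{-jhz}$. Let $\Phi_h$ be the continuous function that vanishes for $t\le0$ and has slope $y_j/h$ on $(jh,(j+1)h)$. Then $\Phi_h(\infty)=1$. The boundary layer is
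\[
\psi=\Phi-\Phi_h .
\]

\begin{lemma}\label{lem:psi}
For $t>0$ we have $|\psi(t)|+t|\psi'(t)|\lesssim t^s\min\{1,h/t\}(1+t)^{-2}$.
\end{lemma}

\begin{proof}
Let $\Lambda=\log(\sigma_h/\sigma)$. For $|h\xi|\le7\pi/4$,
\[
\frac{\sigma_h(\xi)}{\sigma(\xi)}=W(h\xi)+\frac{(h\xi)^4g_h(h\xi)}{h^{2s}\sigma(\xi)},
\]
where $g_h\ge0$ has uniformly bounded derivatives of every order. Thus $\Lambda=h^2\xi^2\ell_h$ on this interval, with $\ell_h\in S^0$ there. Writing $\theta^*=\dist(\theta,2\pi\Z)$ and using periodicity, we also get
\begin{equation}\label{eq:Lambda}
|\Lambda(\theta/h)|\lesssim\theta^2\quad(0<\theta\le\pi),\qquad |\Lambda(\theta/h)|\lesssim1+\log(\theta/\theta^*)\quad(\theta>\pi).
\end{equation}

Using a smooth even cutoff in $h\xi$, write $\Lambda=h^2\xi^2\ell+\Lambda_1$. Here $\ell\in S^0$ is supported in $|h\xi|\le7\pi/4$, and $\Lambda_1$ is supported in $|h\xi|\ge3\pi/2$. Then
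\[
\cC\Lambda(z)=\frac{h^2z}\pi\int_0^\infty\ell-h^2z^2\,\cC\ell(z)+\cC\Lambda_1(z).
\]
For $z=i\xi$ and $|h\xi|\le5\pi/4$, each term belongs to $hS^1$. For the second term, use $h^{1/2}\ell\in S^{-1/2}$. By \eqref{eq:Lambda}, the third is $h\xi$ times a function of $h\xi$ with uniformly bounded derivatives.

Choose a smooth $\vartheta$, supported in $[-5\pi/4,5\pi/4]$, with $\sum_l\vartheta(\cdot+2\pi l)=1$. Define $Y$ by
\[
\hat Y(\xi)=\frac{\vartheta(h\xi)}{\sigma_{h,+}(i\xi)}=\frac{\vartheta(h\xi)\,e^{-\cC\Lambda(i\xi)}}{\sigma_+(i\xi)} .
\]
Then $y_j=hY(jh)$ and $\hat Y-1/\sigma_+\in hS^{1-s}$. By \eqref{eq:kernel},
\[
|Y(t)-\Phi'(t)|\lesssim ht^{s-2}(1+t)^{-2}.
\]
Together with \eqref{eq:Phi}, this bounds $\psi'$ for $t\ge h$. Integrating from infinity bounds $\psi$ there. For $t<h$, use \eqref{eq:Phi} and $|y_0|\lesssim h\|\hat Y\|_{L^1}\lesssim h^s$.
\end{proof}

\begin{lemma}\label{lem:energy}
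We have $a(\psi,\varphi_j)=0$ for all $j\ge1$, and
\[
\cE(h)\coloneqq a(\psi,\psi)=\sum_{0\le j<1/(2s)}\kappa_j\lambda^jh^{1+2sj}+O(h^2|\log h|).
\]
Moreover, $\kappa_0>0$.
\end{lemma}

\begin{proof}
The multiplier $\sigma_+(i\xi)$ maps $\Phi$ to $1_{t>0}$. The conjugate multiplier equals $1$ at $\xi=0$, and its kernel is supported in $t\le0$. Therefore $\sigma(D)\Phi=1$ for $t>0$. By density, $a(\Phi,z)=\int z$ for all $z\in H^s\cap L^1$ supported in $[0,\infty)$.

In the same way, $\sigma_{h,+}$ maps the sequence $\Phi_h(jh)$ to $1_{j\ge1}$, and so $a(\Phi_h,\varphi_j)=h=\int\varphi_j$ for $j\ge1$. This proves the orthogonality.

By Lemma \ref{lem:psi}, $\psi\in W^{s,1}\cap C^s$. Approximate $\Phi_h$ by finite combinations of the $\varphi_j$, $j\ge1$, boundedly pointwise and in the $C^s$ seminorm. Then \eqref{eq:asigma} gives $a(\psi,\Phi_h)=0$, so $\cE(h)=a(\Phi,\psi)=\int\psi$. The Laplace transform of $\psi$ is
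\[
\frac1{z\sigma_+(z)}\Big(1-\frac{1-e^{-hz}}{hz}\,e^{-\cC\Lambda(z)}\Big).
\]
Letting $z\downarrow0$, we obtain the exact formula
\begin{equation}\label{eq:exact}
\frac{\cE(h)}h=\frac12+\frac1\pi\int_0^\infty\Lambda(\theta/h)\,\frac{d\theta}{\theta^2}.
\end{equation}

Put $\omega=\lambda h^{2s}$ and $G=\mathsf M/\mathsf A$. Then $G\le(\theta^*)^{-2s}$, and both $\theta^{2s}G$ and $\theta^{-2s}\mathsf A$ are $1+O(\theta^2)$ near $0$. If $\theta^*\ge\xi_0h$, then $\omega(\theta^*)^{-2s}\le1/2$ and
\[
\Lambda(\theta/h)=\log\frac{\mathsf A-\omega\mathsf M}{\theta^{2s}-\omega}
=\log\frac{\mathsf A}{\theta^{2s}}+\sum_{j\ge1}\frac{\omega^j}j\big(\theta^{-2sj}-G^j\big).
\]
The terms with $2sj\ge1$ add up to $O(h\theta)$ for $\theta\le\pi$, and to $O(h/\theta^*)$ for $\theta>\pi$. They contribute $O(h|\log h|)$ to \eqref{eq:exact}. On the set $\theta^*<\xi_0h$, each of the finitely many other terms has integral $O(h|\log h|)$ against $\theta^{-2}d\theta$. So does $\Lambda(\theta/h)$, by \eqref{eq:Lambda}. The expansion follows from \eqref{eq:kappa}.

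Finally, $\Phi_h$ is linear on $(0,h)$, whereas $\Phi\sim t^s/\Gamma(1+s)$. Hardy's inequality gives $\cE(h)\gtrsim\int_0^h\psi^2t^{-2s}\,dt\gtrsim h$, so $\kappa_0>0$.
\end{proof}

\section{Local error estimates}\label{sec:loc}

We keep $\lambda$ fixed and write $q(w,z)=\la w,z\ra-\lambda(w,z)$. Call $u\in\V$ \emph{admissible} if $(-\Delta)^su=\lambda u+f$ in $\W$ for some $f\in C^\infty(\overline\W)$. The Green function is dominated by the Riesz kernel, so the usual $L^p$ bootstrap shows that $u$ is bounded. By comparison, $|u|\lesssim\tau$.

\subsection{A covering}
A Whitney construction gives finitely many balls $Q=B(x_Q,\rho_Q)$, with $x_Q\in\overline\W$ and $\rho_Q\le1$, and functions $\zeta_Q\in C_c^\infty(Q)$ such that
\[
\sum_Q\zeta_Q=1\ \text{ on }\overline\W,\qquad |D^j\zeta_Q|\lesssim\rho_Q^{-j},\qquad d+h\approx\rho_Q\ \text{ on }9Q .
\]
The balls $9Q$ have bounded overlap, and all elements have diameter at most $\rho_Q/2$. Each ball is of one of three types:
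\begin{itemize}
\item \emph{interior}: $9Q\subset\W$;
\item \emph{flat}: $x_Q\in F$, and $9Q\cap\W$ is a half-ball contained in $K_F$;
\item \emph{corner}: $\rho_Q\approx h$.
\end{itemize}
To obtain them, use radii $c\,d(x)$ at boundary points and $c'd(x)$ at points with $\delta\ge c\,d/4$, where $c'\ll c\ll1$. Then replace the balls in $\{d\le Ch\}$ by balls of radius $\approx h$.

We call $Q$ and $Q'$ \emph{neighbors} if $4Q\cap4Q'\neq\emptyset$. For small $c$, flat neighbors belong to the same facet. Put
\[
m_Q=m(x_Q,9\rho_Q),\qquad E_Q=m_Q^2\rho_Q^{n-2s},\qquad \eta_Q=\frac h{\rho_Q},\qquad L_Q=\log\Big(2+\frac1{\eta_Q}\Big).
\]
By bounded overlap,
\begin{equation}\label{eq:sum}
\sum_Q\eta_Q^2L_QE_Q\lesssim R(h).
\end{equation}

For a flat ball over $F$, we use the functions $\Phi_h$ and $\psi$ of Section \ref{sec:half} with step $h_F$.

When working in a ball $Q$ we drop the subscript, rescale $Q$ to $B_1$, and divide $u$ by $m_Q$. This divides energies by $E_Q$ and makes the mesh size $\approx\eta$. The number $\lambda$ and the symbol $\sigma$ become $\rho^{2s}\lambda$ and $\rho^{2s}\sigma(\xi/\rho)$. We replace $\Phi$ by $\rho^{-s}\Phi(\rho t)$, and likewise $\Phi_h$ and $\psi$.

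By \eqref{eq:m}, the rescaled $u$ is uniformly bounded in $L^\infty(B_9)$ and in $L^1(\la x\ra^{-n-2s}dx)$, and the rescaled $f$ is uniformly bounded in every $C^j$. Formula \eqref{eq:asigma} holds with $\sigma(0)=\rho^{2s}\le1$ and the same bounds on $J^{(j)}$. Furthermore,
\begin{equation}\label{eq:scaled}
|\Phi^{(j)}|\lesssim t^{s-j},\qquad |\psi|+t|\psi'|\lesssim\frac{t^s\min\{1,\eta/t\}}{(1+\rho t)^2},\qquad a(\psi,\psi)=\frac{\cE(h_F)}\rho .
\end{equation}
Lastly, the difference of symbols $\varrho(\xi)=|\xi|^{2s}-\lambda-\sigma(\xi_n)$ satisfies
\begin{equation}\label{eq:varrho}
|\varrho(\xi)|\lesssim\la\xi'\ra^2\la\xi_n\ra^{2s-2}.
\end{equation}
For $|\xi_n|\ge\xi_0$, each derivative in $\xi_n$ gains a further factor $|\xi_n|^{-1}$.

\subsection{Behavior near a facet}
Fix a smooth cutoff $\chi(t)$ that equals $1$ on $[0,1]$ and vanishes for $t\ge2$.

\begin{lemma}\label{lem:reg}
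Let $u$ be admissible, and use rescaled variables. If $Q$ is interior, then $\zeta_Qu$ is uniformly bounded in every $C^j$. If $Q$ is flat, then
\[
\zeta_Qu=\bb_Q(x')\chi(t)\Phi(t)+w_Q,\qquad \bb_Q=\Gamma(1+s)\,\zeta_Q(\cdot,0)\,b_u,
\]
where $|\partial_{x'}^\alpha\bb_Q|\lesssim1$ and $|\partial_{x'}^\alpha\partial_t^jw_Q|\lesssim t^{s+1-j}$ for all $\alpha$, $j\le2$ and $t>0$.
\end{lemma}

\begin{proof}
Let $Q$ be flat. If $\chi_0\in C_c^\infty(B_9)$ equals $1$ on $B_r$, then $U=\chi_0u$ solves $(-\Delta)^sU=\lambda U+g$ in $B_r^+$. The function $g$ is smooth in $B_r$, with uniform bounds on smaller balls.

Let $\Delta_y$ denote the difference with a small tangential step $y$. Suppose that $\|\Delta_y^iU\|_{L^\infty}\lesssim|y|^{is}$ for all $i\le j$ and every such cutoff; this is true for $j=0$. Applying \eqref{eq:RS} to $\Delta^j_yU$ gives
\[
\|\Delta_y^ju\|_{C^s(B_r)}\lesssim|y|^{js}\qquad\text{for each }r<9 .
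\]
By the Leibniz rule, the hypothesis then holds for $j+1$. It follows that all tangential derivatives of $u$ are bounded in $C^s(B_8)$. For interior balls the same argument works in every direction.

Now take $\chi_0\in C_c^\infty(B_8)$ equal to $1$ on $B_7$. In $B_6^+$ we have
\[
\sigma(D_t)U=G\coloneqq g-\varrho(D)U .
\]
The Fourier transform of $U$ in $x'$ decreases rapidly, with values in $C^s(\R)$. Since $\varrho$ has order $2s-2$ in $\xi_n$, the function $G$ and its tangential derivatives are bounded in $C^{2-s}$ as functions of $t$.

Fix $|x'|\le1$ with $U(x',\cdot)\in H^s(\R)$, as holds almost everywhere. The function $Z=\sigma_+(\partial_t)U$ belongs to $L^2$ and is supported in $[0,\infty)$. Moreover $U=\Phi'*Z$, and in the sense of distributions
\[
Z(r)=\int\Phi'(t-r)\,\sigma(D_t)U(t)\,dt .
\]
For $0<r<3$, only the values of $\sigma(D_t)U$ on $t>0$ enter. Split the integral with a cutoff $\chi_1\in C_c^\infty(-5,5)$ equal to $1$ on $[-1,4]$.

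The first part is the convolution of $\chi_1G\in C^{2-s}$ with a kernel of order $-s$. It is bounded in $C^{1,\theta}[0,3]$ for every $\theta<1$. In the second part, move $\sigma(D_t)$ onto $(1-\chi_1(t))\Phi'(t-r)$. This function has bounded derivatives of all orders, so the second part is smooth in $r$. Hence $Z$ and its tangential derivatives are bounded in $C^{1,\theta}[0,3]$.

Integration by parts gives
\[
U(t)=Z(0)\Phi(t)+U_1(t),\qquad U_1(t)=\int_0^t\Phi(t-r)Z'(r)\,dr .
\]
Taking $\theta>1-s$, we may write
\[
U_1''(t)=\Phi'(t)Z'(t)+\int_0^t\Phi''(t-r)\big(Z'(r)-Z'(t)\big)\,dr .
\]
Thus $U_1$ satisfies the bounds claimed for $w_Q$. By \eqref{eq:Phi}, $Z(0)=\Gamma(1+s)b_u$. Multiplying by $\zeta_Q$ completes the proof.
\end{proof}

\subsection{The local errors}
For an admissible $u$, define
\[
e_Q=\begin{cases}
\zeta_Qu-I_h(\bb_Q\chi\Phi_h+w_Q)&\text{if $Q$ is flat},\\
\zeta_Qu-I_h(\zeta_Qu)&\text{if $Q$ is interior},\\
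\zeta_Qu&\text{if $Q$ is a corner ball}.
\end{cases}
\]
Then $e_Q$ is linear in $u$ and supported in $3Q$, and $\zeta_Qu-e_Q\in\V_h$. We denote by $e'_Q$ the same functions for a second admissible function $u'$.

\begin{lemma}\label{lem:loc}
The following estimates hold in the original variables.
\begin{enumerate}
\item $\|e_Q\|_{L^\infty}\lesssim m_Q$ and $\|e_Q\|_{L^1}\lesssim\eta_Qm_Q\rho_Q^n$.
\item If $Q$ and $Q'$ are neighbors, then
\[
q(e_Q,e'_{Q'})=\Gamma(1+s)^2\sum_F\cE(h_F)\int_F\zeta_Q\zeta_{Q'}b_ub_{u'}\,dS+O\big(\eta_Q^2L_Q(E_Q+E_{Q'})\big).
\]
\item If $v\in\V_h$ is supported in $7Q$, then $|q(e_Q,v)|\lesssim\eta_QE_Q^{1/2}\|v\|_\V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in rescaled variables. Neighbors have comparable radii, so they can be treated at the same scale.

\emph{Step 1: the structure of $e_Q$.} For a flat ball put $\Psi=\chi\psi$. Then
\[
e_Q=\bb_Q\Psi+r_Q,\qquad r_Q=(1-I_h)(\bb_Q\chi\Phi_h+w_Q).
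\]
The function $\Phi_h$ is affine on each element, and $|\Phi_h'|\lesssim(t+\eta)^{s-1}$. Elementwise interpolation and Lemma \ref{lem:reg} give
\[
|r_Q|+\eta|\nabla r_Q|\lesssim\eta^2(t+\eta)^{s-1}.
\]
In the first layer we have used $|w_Q|+\eta|\nabla w_Q|\lesssim\eta^{1+s}$. By \eqref{eq:interp},
\begin{equation}\label{eq:rQ}
\|r_Q\|_{W^{s,1}}+\|r_Q\|_{H^s}+\|r_Q\|_{C^s}\lesssim\eta .
\end{equation}
For an interior ball, \eqref{eq:rQ} holds with $r_Q=e_Q$, and we set $\bb_Q=0$.

From \eqref{eq:scaled} we get $\|\Psi\|_{C^s}\lesssim1$, $\|\Psi\|_{L^1}\lesssim\eta$, and
\[
\|\Psi(\cdot+y)-\Psi\|_{L^1}\lesssim\min\{\eta^s|y|,\ \eta|y|^s,\ \eta\}.
\]
Therefore
\begin{equation}\label{eq:Psi}
\|\Psi\|_{W^{s,1}}\lesssim\eta L,\qquad |\hat\Psi(\xi_n)|\lesssim\eta\la\xi_n\ra^{-s}.
\end{equation}
A dyadic decomposition of $t\ge1$, again with \eqref{eq:scaled}, gives
\begin{equation}\label{eq:tail}
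\|\psi-\Psi\|_{C^s}\lesssim\eta,\qquad a(\psi-\Psi,\psi-\Psi)\lesssim\eta^2 .
\end{equation}
In particular, (1) holds for flat and interior balls, and $\|e_Q\|_{H^s}\lesssim1$ by \eqref{eq:dual}.

\emph{Step 2: corner balls.} Here $\eta\approx1$, so (1) is clear. The equation for $u$ gives
\[
\|\zeta u\|_\V^2=(\lambda u+f,\zeta^2u)+C\iint u(x)u(y)\frac{(\zeta(x)-\zeta(y))^2}{|x-y|^{n+2s}}\,dx\,dy\lesssim1 .
\]
The Cauchy--Schwarz inequality now gives (3). It also gives (2) whenever one of the two balls is a corner ball, because the boundary term is then $O(E_Q+E_{Q'})$ by \eqref{eq:rellich}.

\emph{Step 3: proof of (2).} By \eqref{eq:dual}, \eqref{eq:rQ} and \eqref{eq:Psi}, all terms containing $r_Q$ or $r'_{Q'}$ are $O(\eta^2L)$. It remains to treat two flat balls. They share the profile $\psi$, with possibly different truncations $\Psi$ and $\widetilde\Psi$. By Plancherel's theorem, \eqref{eq:varrho} and \eqref{eq:Psi},
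\[
q(\bb_Q\Psi,\bb'_{Q'}\widetilde\Psi)=a(\Psi,\widetilde\Psi)\int\bb_Q\bb'_{Q'}\,dx'+O(\eta^2).
\]
In view of \eqref{eq:asigma}, the bound \eqref{eq:dual} also holds for $a$. Then \eqref{eq:Psi} and \eqref{eq:tail} give
\[
a(\Psi,\widetilde\Psi)=a(\psi,\psi)+O(\eta^2L).
\]
Scaling back proves (2).

\emph{Step 4: proof of (3).} By \eqref{eq:rQ}, we only need to bound $q(\bb_Q\Psi,v)$ for a flat ball. Let $\bar v(t)=\int\bb_Q(x')v(x',t)\,dx'$, so that $\|\bar v\|_{H^s}\lesssim\|v\|_{H^s}\lesssim\|v\|_\V$. From \eqref{eq:varrho}, \eqref{eq:Psi} and \eqref{eq:tail},
\[
q(\bb_Q\Psi,v)=a(\psi,\bar v)+O(\eta\|v\|_\V).
\]

Write $v=\sum v_i\phi_i$, with nodes $(x_i',t_i)$, and let $\mathcal N_j$ be the set of nodes on the $j$-th hyperplane. By \eqref{eq:marg}, $\bar v$ differs from a combination of the $\varphi_j$, $j\ge1$, by $\sum_{j\ge1}g_j$, where
\[
g_j(t)=\sum_{i\in\mathcal N_j}v_i\int\big(\bb_Q(x')-\bb_Q(x_i')\big)\phi_i(x',t)\,dx' .
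\]
Lemma \ref{lem:energy} gives $a(\psi,\bar v)=\sum_ja(\psi,g_j)$.

The function $g_j$ is supported in the support of $\varphi_j$, and
\[
|g_j|+\eta|g_j'|\lesssim A_j\coloneqq\eta^n\sum_{i\in\mathcal N_j}|v_i| .
\]
Hence $\|g_j\|_{W^{s,1}}\lesssim\eta^{1-s}A_j$. Only indices $j\lesssim1/\eta$ occur. For $t$ in the support of $\varphi_j$ and any $r$, \eqref{eq:scaled} gives
\[
|\psi(t)|\lesssim\eta^s\lesssim j^{-s},\qquad |\psi(t)-\psi(r)|\lesssim j^{-s}|t-r|^s .
\]
For the second bound, use $|\psi|\lesssim\eta^s$ when $|t-r|\gtrsim j\eta$, and the estimate of $\psi'$ otherwise. By \eqref{eq:asigma} and Hardy's inequality,
\[
|a(\psi,\bar v)|\lesssim\eta\sum_j(j\eta)^{-s}A_j\lesssim\eta\int|v|\,t^{-s}\,dx\lesssim\eta\|v\|_\V .\qedhere
\]
\end{proof}

\section{Expansion of the error}\label{sec:exp}

We first add up the local estimates. We write $R=R(h)$ and note that $h^2|\log h|\lesssim R\lesssim h$.

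\begin{proposition}\label{prop:global}
For admissible $u$, let $e_u=\sum_Qe_Q$. Then $u-e_u\in\V_h$, $\|e_u\|_{L^\infty}\lesssim1$ and $\|e_u\|_{L^1}\lesssim h$. For admissible $u'$ and all $v\in\V_h$,
\begin{equation}\label{eq:global}
q(e_u,e_{u'})=\cB_h^\lambda(u,u')+O(R),\qquad |q(e_u,v)|\lesssim R^{1/2}\|v\|_\V .
\end{equation}
\end{proposition}

\begin{proof}
The two norm bounds follow from Lemma \ref{lem:loc}(1), since $m_Q\lesssim1$ and $\sum_Q\rho_Q^{n-1}\lesssim1$.

Put $d_h=d+h$ and $\bar e=\sum_Q\eta_Qm_Q1_Q$. By \eqref{eq:sum}, $\|\bar e/d_h^s\|_{L^2}^2\lesssim R$. For fixed $c>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:far}
\iint_{|x-y|\ge c(d_h(x)+d_h(y))}\frac{|w(x)||z(y)|}{|x-y|^{n+2s}}\,dx\,dy\lesssim\|w/d_h^s\|_{L^2}\,\|z/d_h^s\|_{L^2}.
\end{equation}

If $Q$ and $Q'$ are not neighbors, then $|x-y|\approx|x_Q-x_{Q'}|\gtrsim\rho_Q+\rho_{Q'}$ on $3Q\times3Q'$. By Lemma \ref{lem:loc}(1), and \eqref{eq:far} with $w=z=\bar e$, these pairs contribute $O(R)$ to $q(e_u,e_{u'})$. By Lemma \ref{lem:loc}(2) and \eqref{eq:sum}, the neighbors contribute
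\[
\Gamma(1+s)^2\sum_F\cE(h_F)\int_Fb_ub_{u'}\,dS+O(R).
\]
The integrals are finite by \eqref{eq:rellich}. Lemma \ref{lem:energy} now gives the first claim in \eqref{eq:global}.

For the second, let $v_Q=I_h(\chi_Qv)$, where $0\le\chi_Q\le1$ is a cutoff that equals $1$ on $5Q$ and is supported in $6Q$. Then $v_Q$ is supported in $7Q$ and equals $v$ on $4Q$. Elementwise interpolation and inverse estimates give
\[
\|v_Q-\chi_Qv\|_{L^2}+h\|\nabla(v_Q-\chi_Qv)\|_{L^2}\lesssim\eta_Q\|v\|_{L^2(9Q)} .
\]
With \eqref{eq:interp}, this yields
\[
\|v_Q\|_\V\lesssim|v|_{H^s(9Q)}+\rho_Q^{-s}\|v\|_{L^2(9Q)} .
\]
Hence $\sum_Q\|v_Q\|_\V^2\lesssim\|v\|_\V^2$ by \eqref{eq:hardy}, and Lemma \ref{lem:loc}(3) gives
\[
\sum_Q|q(e_Q,v_Q)|\lesssim R^{1/2}\|v\|_\V .
\]
Finally, $v-v_Q$ vanishes on $4Q$, and $|v-v_Q|\le I_h|v|$. Also $\|(I_h|v|)/d_h^s\|_{L^2}\lesssim\|v\|_\V$, by elementwise equivalence of norms and \eqref{eq:hardy}. Thus \eqref{eq:far}, with $w=\bar e$ and $z=I_h|v|$, gives $\sum_Q|q(e_Q,v-v_Q)|\lesssim R^{1/2}\|v\|_\V$.
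\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $P_h$ be the $L^2$-orthogonal projection of $\V_h$ onto the span of the discrete eigenfunctions with indices $k,\dots,k+p-1$, and let $X_h$ be its kernel. The range and the kernel are also orthogonal for $q$.

The discrete eigenvalues converge to the continuous ones \cite[Theorem 1.2]{BDM}, so those belonging to $X_h$ stay at a positive distance from $\lambda$. Expanding in discrete eigenfunctions, we get
\[
\|y\|_\V\lesssim\sup_{v\in X_h,\ \|v\|_\V=1}q(y,v),\qquad y\in X_h .
\]
Put $w_i=u_i-e_{u_i}\in\V_h$ and $y_i=w_i-P_hw_i$. Since $q(u_i,\cdot)=0$ on $\V$, we have $q(y_i,v)=q(w_i,v)=-q(e_{u_i},v)$ for $v\in X_h$. By \eqref{eq:global},
\begin{equation}\label{eq:y}
\|y_i\|_\V\lesssim R^{1/2}.
\end{equation}
Using Proposition \ref{prop:global} again, we obtain
\begin{align*}
q(P_hw_i,P_hw_l)&=q(e_{u_i},e_{u_l})-q(y_i,y_l)=\cB_h^\lambda(u_i,u_l)+O(R),\\
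(P_hw_i,P_hw_l)&=(w_i,w_l)-(y_i,y_l)=(u_i,u_l)+O(h).
\end{align*}
So the $P_hw_i$ form a basis of the range of $P_h$. The numbers $\lambda_h^{(k+i-1)}-\lambda$ are the eigenvalues of the first matrix relative to the second. Since $\cB_h^\lambda=O(h)$, Weyl's inequality shows that they differ from the $\mu_i(h)$ by $O(R+h^2)=O(R)$.

The matrix of $h^{-1}\cB_h^\lambda$ is symmetric and is a polynomial in $h^{2s}$. By Rellich's theorem, its ordered eigenvalues are convergent power series in $h^{2s}$ for small $h>0$. Truncating these series gives \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:fun}]
For (1), take $\lambda=0$, and let $\Pi_h$ be the energy projection onto $\V_h$. Then $u-u_h=e_u-\Pi_he_u$, and $\|\Pi_he_u\|_\V\lesssim R^{1/2}$ by \eqref{eq:global}. The same holds for $z$. Therefore
\[
(u-u_h,g)=\la u-\Pi_hu,z-\Pi_hz\ra=\la e_u,e_z\ra-\la\Pi_he_u,\Pi_he_z\ra=\cB^0_h(u,z)+O(R).
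\]
The choice $g=f$ gives the energy error.

For (2), let $w=P_h(u-e_u)=u-e_u-y$. By \eqref{eq:y}, $\|y\|_\V\lesssim R^{1/2}$, and $u_h=(1+O(h))w$. Since $z-e_z\in\V_h$ and $w$ is a discrete eigenfunction,
\[
(g,w)=q(z,w)=q(e_z,w)+(\lambda_h-\lambda)(z-e_z,w).
\]
The first term equals $-q(e_z,e_u)-q(e_z,y)=-\cB_h^\lambda(u,z)+O(R)$. As $(z,u)=0$, the second is $O(h(h+R^{1/2}))=O(R)$. The claim follows because $(g,u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:star}]
By Theorem \ref{teo:main} and polarization, it suffices to prove that every eigenfunction satisfies the Pohozaev identity
\begin{equation}\label{eq:poh}
\Gamma(1+s)^2\sum_FH_F\int_Fb_u^2\,dS=2s\lambda\|u\|_{L^2}^2 .
\end{equation}
Place the common vertex at the origin, so that $H_F$ is the distance from $0$ to the hyperplane of $F$. Put
\[
w^\eps(x)=w\big(x/(1-\eps)\big),\qquad D_\eps w=\eps^{-1/2}(w^\eps-w).
\]
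Since $\W$ is star-shaped, $u^\eps\in\V$. By scaling,
\begin{equation}\label{eq:dil}
q(D_\eps u,D_\eps u)=\eps^{-1}q(u^\eps,u^\eps)\longrightarrow2s\lambda\|u\|^2_{L^2}\qquad\text{as }\eps\downarrow0 .
\end{equation}

We compute this limit in a second way. Use the covering of Section \ref{sec:loc} with $h=0$, which is a countable covering of $\overline\W\setminus\Sigma$ by flat and interior balls. Let $u_Q=\zeta_Qu$. Lemma \ref{lem:reg} shows that, in rescaled variables and for every $A$,
\begin{equation}\label{eq:four}
\|x\cdot\nabla u_Q\|_{H^s}\lesssim1,\qquad |\hat u_Q(\xi)|\lesssim\la\xi'\ra^{-A}\la\xi_n\ra^{-1-s}.
\end{equation}
The dilation about $0$ is the same dilation about $x_Q$ followed by a translation by $-\eps x_Q$. By \eqref{eq:four}, the first operation changes $u_Q$ by $O(\eps E_Q^{1/2})$ in $H^s$, and the second by $O((\eps E_Q/\rho_Q)^{1/2})$. Hence $\|D_\eps u_Q\|_{H^s}^2\lesssim E_Q/\rho_Q$.

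The supports of the $D_\eps u_Q$ have bounded overlap. So, for every family of these balls,
\[
\Big\|\sum_QD_\eps u_Q\Big\|_{H^s}^2\lesssim\sum_Q\frac{E_Q}{\rho_Q}.
\]
The sum over all balls is finite by \eqref{eq:beta}. We may therefore pass to the limit in each term $q(D_\eps u_Q,D_\eps u_{Q'})$ separately.

By \eqref{eq:four}, $D_\eps u_Q\to0$ in $L^2$. For interior balls the convergence also holds in $H^s$. Flat balls over different facets are at a positive distance from each other. Thus only pairs of flat balls over the same facet $F$ contribute.

For such a pair, the dilations about the centers and the tangential translations change the functions by $O(\eps)$ in $H^s$. Only the normal translation by $\eps H_F$ remains. Lemma \ref{lem:reg} and the definition of $\Phi$ give
\[
|\xi_n|^{2+2s}\,\hat u_Q\,\overline{\hat u_{Q'}}\longrightarrow\hat\bb_Q(\xi')\,\overline{\hat\bb_{Q'}(\xi')}\qquad\text{as }|\xi_n|\to\infty .
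\]
Apply Plancherel's theorem and substitute $\xi_n=\theta/\eps$. By \eqref{eq:four} and dominated convergence,
\[
q(D_\eps u_Q,D_\eps u_{Q'})\longrightarrow\frac1{2\pi}\int_\R\frac{4\sin^2(H_F\theta/2)}{\theta^2}\,d\theta\int_F\bb_Q\bb_{Q'}\,dS=H_F\int_F\bb_Q\bb_{Q'}\,dS .
\]
Summing over $Q,Q'$ and comparing with \eqref{eq:dil} proves \eqref{eq:poh}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection*{Square}
Divide a square by its two diagonals and refine uniformly. For $s\ge1/2$ and every $k$, Theorem \ref{teo:star} and Proposition \ref{prop:R} give
\[
\lambda_h^{(k)}=(1+2s\kappa_0h)\,\lambda^{(k)}+O(h^2\log^2h).
\]
A single discrete eigenvalue therefore yields an approximation of almost second order. Numerical evaluation of \eqref{eq:kappa} gives $\kappa_0\approx0.115$ for $s=1/2$.

\subsection*{$L$-shaped domain}
Let $\W=(-1,1)^2\setminus[0,1)^2$. The sector of opening $3\pi/2$ carries a positive $s$-harmonic function that vanishes outside it and is homogeneous of some degree $\gamma\in(0,s)$ \cite{BB}. By the boundary Harnack principle, $\tau\lesssim|x|^\gamma$ near the origin, and $\tau\lesssim d^s$ near the other points of $\Sigma$. Hence
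\[
R(h)\lesssim h^{2-2(s-\gamma)} .
\]
Near the origin $\tau$ is in fact comparable to the homogeneous function, so \eqref{eq:beta} shows that this exponent exceeds $1$.

The first eigenfunction has $b_u>0$, by comparison with interior balls. For any initial triangulation, Theorem \ref{teo:main} therefore gives $\lambda_h^{(1)}=\lambda^{(1)}+Ch+o(h)$ with $C>0$. This proves the model fitted in \cite{BDM}, with $\alpha=1$, for uniformly refined meshes. If $\mathcal T_1$ joins $(-\frac12,-\frac12)$ to the six vertices, then $C=2s\kappa_0\lambda^{(1)}$, the same formula as for the square.

\end{document}
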